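\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title[Cluster monomials and leading exponents]
{Linear independence of cluster monomials via leading exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the cluster monomials of a skew-symmetrizable
cluster algebra, with coefficients in any semifield, are linearly
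independent. It rests on the Laurent phenomenon and on a comparison of
leading exponents for the lexicographic order and its opposite. The same
method shows that the exchange graph and the cluster complex do not depend
on the coefficients.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a cluster algebra \cite{FZ02}, there is no linear relation between the
monomials in a single cluster. S.~Fomin and A.~Zelevinsky conjectured that
there is none between the monomials of all clusters taken together
(Conjecture~4.16 of \cite{FZ03}), and that the exchange graph is
determined by the exchange matrix (Conjecture~4.3 of \cite{FZ07}). After
partial results such as \cite{CK08}, \cite{GSV08}, \cite{DWZ10} and
\cite{CL12}, both conjectures were proved for skew-symmetric matrices and
arbitrary coefficients by G.~Cerulli Irelli, B.~Keller,
D.~Labardini-Fragoso and P.-G.~Plamondon \cite{CKLP}, using cluster
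categories. The skew-symmetrizable case was then settled with the help of
scattering diagrams, see \cite[Theorem~7.20]{GHKK}, \cite{CaoLi} and
\cite{Nak21}. The simplest proof of linear independence known to us is the
recent one of P.~Cao \cite{Cao26}, which uses Newton polytopes and applies
to cluster algebras of geometric type. In this note, we give a simpler
proof, valid for arbitrary coefficients (Corollary~\ref{coro::independence}).
We deduce that the exchange graph and the cluster complex depend only on
the exchange matrix (Theorems~\ref{theo::graph} and~\ref{theo::complex}).
Thus the main theorem of \cite{CKLP} follows in full, for all
skew-symmetrizable matrices, from the Laurent phenomenon.

The argument is as follows. Express everything in one cluster $\bx$ and
order the exponents lexicographically. An immediate induction shows that
the variables of any other cluster $\bu$ have linearly independent leading
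exponents (Lemma~\ref{lemm::leading}). Hence no leading terms cancel when
a monomial $\bx^a$ is written as a Laurent polynomial in $\bu$, and every
term that occurs has leading exponent at most $a$. For the same reason,
every term has lowest exponent at least $a$. If one of the terms is a
cluster monomial, it is a Laurent polynomial in $\bx$, and so $a$ is its
only exponent. Therefore no cluster monomial occurs in the expansion of
another one, and linear independence follows by reading off a coefficient.

The reduction to this last statement comes from \cite{Cer11} and
\cite{CL12}. The idea of proving it by carrying an inequality from one
cluster to the other appears in \cite{Cao26}, which is the work closest to
ours. There the inequality is an inclusion of Newton polytopes, and it is
carried by the tropical points of a positive space. This uses the facts
that the Newton polytope of a product is a Minkowski sum, that support
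functions are additive, and that they determine polytopes. Our
contribution is that Lemma~\ref{lemm::leading}, applied to just two
orders, replaces all of this. No convexity and no tropical points are
needed, and the signs in the exchange relations serve only to show that a
certain scalar is $1$. Leading exponents are of course a familiar tool.
They obey the same recursion as denominator vectors \cite[(7.7)]{FZ07},
and they are used in \cite{Rank3} to compare the cluster complexes of
certain finite Laurent phenomenon algebras of rank three.

In the last section, we observe that the proof applies to all the Laurent
phenomenon algebras of T.~Lam and P.~Pylyavskyy \cite{LP16}. This removes
the positivity hypothesis made in \cite{Cao26}.

\section{Recollections}

\subsection{Cluster algebras}
Our conventions are those of \cite[Section~2]{FZ07}. Let $\bP$ be a
semifield, that is, a multiplicative abelian group with a commutative and
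associative addition $\oplus$ over which multiplication distributes. The
group $\bP$ is torsion-free \cite[Section~5]{FZ02}, so any finitely many
elements of the group ring $\bZ\bP$ lie in a ring of Laurent polynomials
over $\bZ$. Hence $\bZ\bP$ is a domain whose units are the elements
$\pm p$ with $p\in\bP$. Let $K$ be its field of fractions, and let $\cF$
be a field of rational functions in $n$ variables over $K$. We write
$[z]_+=\max(z,0)$ and $\bN=\{0,1,2,\ldots\}$.

\begin{definition}
A \emph{seed} $(\bu,\by,B)$ consists of
\begin{itemize}
 \item algebraically independent generators $\bu=(u_1,\ldots,u_n)$ of
 $\cF$ over $K$;
 \item elements $\by=(y_1,\ldots,y_n)$ of $\bP$;
 \item an $n\times n$ integer matrix $B=(b_{ij})$ such that $DB$ is
 skew-symmetric for some diagonal matrix $D$ with positive diagonal
 entries.
\end{itemize}
\end{definition}

\begin{definition}
The \emph{mutation} of $(\bu,\by,B)$ at $k$ is the following seed
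$(\bu',\by',B')$.
\begin{itemize}
 \item We have $u'_i=u_i$ for $i\neq k$, and
 \begin{equation}\label{eq::exchange}
  u_ku'_k=p^+\prod_i u_i^{[b_{ik}]_+}+p^-\prod_i u_i^{[-b_{ik}]_+},
 \end{equation}
 where $p^+=y_k/(y_k\oplus1)$ and $p^-=1/(y_k\oplus1)$.
 \item We have $y'_k=y_k^{-1}$, and
 $y'_j=y_jy_k^{[b_{kj}]_+}(y_k\oplus1)^{-b_{kj}}$ for $j\neq k$.
 \item We have $b'_{ij}=-b_{ij}$ if $k\in\{i,j\}$, and otherwise
 \begin{equation}\label{eq::matrix}
  b'_{ij}=b_{ij}+[\varepsilon b_{ik}]_+b_{kj}+b_{ik}[-\varepsilon b_{kj}]_+,
 \end{equation}
 where both signs $\varepsilon=\pm1$ give the same value.
\end{itemize}
\end{definition}

Mutation is an involution, and $DB'$ is again skew-symmetric. Note that
$p^+\oplus p^-=1$, and that the right-hand side of \eqref{eq::exchange} is
a non-zero polynomial in the $u_i$ with $i\neq k$.

\begin{definition}
Fix a seed, and consider all the seeds $(\bu,\by,B)$ obtained from it by
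sequences of mutations.
\begin{enumerate}
 \item The tuples $\bu$ are the \emph{clusters}, and their entries are the
 \emph{cluster variables}.
 \item The \emph{cluster monomials} are the elements
 $\bu^a=u_1^{a_1}\cdots u_n^{a_n}$ of $\cF$, where $\bu$ is a cluster and
 $a\in\bN^n$.
 \item The \emph{cluster algebra} $\cA$ is generated over $\bZ\bP$ by the
 cluster variables.
\end{enumerate}
\end{definition}

Apart from these definitions, the only result on cluster algebras that we
use is the Laurent phenomenon.

\begin{theorem}[Theorem~3.1 of \cite{FZ02}]\label{theo::laurent}
For every cluster $\bu$, all cluster variables belong to
$\bZ\bP[\bu^{\pm1}]=\bZ\bP[u_1^{\pm1},\ldots,u_n^{\pm1}]$.
\end{theorem}

We say that $\bu^e$ \emph{occurs} in a Laurent polynomial in $\bu$ if its
coefficient is non-zero.

\subsection{Leading exponents}\label{sect::leading}
Fix a cluster $\bx$, and let $\preceq$ be either the lexicographic order
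on $\bZ^n$ or its opposite. Both are total orders invariant under
translation. The \emph{leading exponent} $\deg f\in\bZ^n$ of a non-zero
$f\in K[\bx^{\pm1}]$ is the largest $e$ such that $\bx^e$ occurs in $f$.
Since $\deg(fg)=\deg f+\deg g$, the rule $\deg(f/g)=\deg f-\deg g$ extends
$\deg$ to a group homomorphism $\cF^\times\to\bZ^n$, which vanishes on
$K^\times$. If $f_1,\ldots,f_s\in\cF^\times$ have pairwise distinct
leading exponents, then their sum is non-zero and
\begin{equation}\label{eq::max}
 \deg(f_1+\cdots+f_s)=\max_j\,\deg f_j .
\end{equation}
This is clear for Laurent polynomials, and the general case follows on
multiplying by a common denominator.

\section{Linear independence of cluster monomials}

\begin{lemma}\label{lemm::leading}
Let $\bx$, $\preceq$ and $\deg$ be as in Section~\ref{sect::leading}, and
let $\bu$ be any cluster.
\begin{enumerate}
 \item The vectors $\deg u_1,\ldots,\deg u_n$ are linearly independent.
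 \item For any non-zero $f\in K[\bu^{\pm1}]$, we have
 $\deg f=\max\{\deg\bu^e : \bu^e\text{ occurs in }f\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) says that distinct Laurent monomials in $\bu$ have distinct
leading exponents, so it implies (2) by \eqref{eq::max}. It holds for
$\bu=\bx$. Suppose that it holds for $\bu$, and let $u_ku'_k=P$ be an
exchange relation. By (2), the vector $\deg P$ is a linear combination of
the $\deg u_i$ with $i\neq k$. Since $\deg u'_k=\deg P-\deg u_k$,
statement (1) holds for the mutated cluster.
\end{proof}

The next lemma serves to rule out proportional cluster monomials. Its
proof is the usual evaluation of subtraction-free expressions in $\bP$, as
in \cite{FZ07}.

\begin{lemma}\label{lemm::scalar}
If a product of cluster variables and their inverses is a unit of
$\bZ\bP$, then it is equal to $1$.
\end{lemma}

\begin{proof}
Fix a cluster $\bx$. The elements $p\bx^e$, with $p\in\bP$ and
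$e\in\bZ^n$, form a $\bZ$-basis of $\bZ\bP[\bx^{\pm1}]$. For a non-empty
sum $f=\sum_j p_j\bx^{e_j}$ of such elements, repetitions allowed, put
$\varphi(f)=\bigoplus_j p_j$. Then
$\varphi(f+g)=\varphi(f)\oplus\varphi(g)$ and
$\varphi(fg)=\varphi(f)\varphi(g)$. The quotients $f/g$ of such sums with
$\varphi(f)=\varphi(g)$ form a multiplicative group $G$ containing the
$x_i$. If $v,w\in G$ and $p^+\oplus p^-=1$, then $p^+v+p^-w\in G$. So by
\eqref{eq::exchange}, all cluster variables lie in $G$. Finally, suppose
that $f=\pm pg$ with $p\in\bP$ and $\varphi(f)=\varphi(g)$. The sign is
$+$ because $f+pg\neq0$, and applying $\varphi$ gives $p=1$.
\end{proof}

\begin{theorem}\label{theo::occurs}
Let $m$ be a cluster monomial, $\bu$ a cluster and $b\in\bN^n$. If $\bu^b$
occurs in the expansion of $m$ in $\bu$, then $m=\bu^b$.
\end{theorem}

\begin{proof}
Write $m=\bx^a$ for a cluster $\bx$, and take leading exponents with
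respect to $\bx$. By Lemma~\ref{lemm::leading}~(2), we have
$\deg\bu^b\preceq\deg m=a$. Now $\bu^b$ is a Laurent polynomial in $\bx$
by Theorem~\ref{theo::laurent}, so each $\bx^e$ occurring in it satisfies
$e\preceq a$. This holds both for the lexicographic order and for its
opposite, so $e=a$. Thus $\bu^b=cm$ for some non-zero $c\in\bZ\bP$. The
expansion of $m$ in $\bu$ is then $c^{-1}\bu^b$, so $c^{-1}\in\bZ\bP$ as
well. By Lemma~\ref{lemm::scalar}, we have $c=1$.
\end{proof}

\begin{corollary}\label{coro::independence}
The cluster monomials of $\cA$ are linearly independent over $\bZ\bP$.
\end{corollary}

\begin{proof}
Let $\sum_j c_jm_j=0$ be a relation between distinct cluster monomials.
Fix $i$, write $m_i=\bu^b$, and expand the relation in $\bu$. By
Theorem~\ref{theo::occurs}, the coefficient of $\bu^b$ is $c_i$. So
$c_i=0$.
\end{proof}

This proves the first conjecture. For the second one, we need the
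following consequence of Theorem~\ref{theo::occurs}. It may be compared
with the valuative independence of theta functions proved in \cite{CMMM}.

\begin{corollary}\label{coro::injective}
For any $\bx$ and $\preceq$ as in Section~\ref{sect::leading}, two cluster
monomials with the same leading exponent are equal.
\end{corollary}

\begin{proof}
Suppose that $\deg m=\deg\bu^b$. By Lemma~\ref{lemm::leading}~(2), some
$\bu^e$ with $\deg\bu^e=\deg m$ occurs in the expansion of $m$ in $\bu$.
By Lemma~\ref{lemm::leading}~(1), we have $e=b$. Now apply
Theorem~\ref{theo::occurs}.
\end{proof}

We also recover the \emph{proper Laurent monomial property} of
\cite{CL12}, in the form established in \cite{CKLP}. It is not used in the
rest of the note.

\begin{corollary}
Let $\bx$ and $\bu$ be clusters and let $a\in\bN^n$. Suppose that $a_i>0$
for some $x_i$ which is not in $\bu$. Then every Laurent monomial
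occurring in the expansion of $\bx^a$ in $\bu$ has a negative exponent.
\end{corollary}

\begin{proof}
Otherwise, Theorem~\ref{theo::occurs} gives $\bx^a=\bu^b$ with
$b\in\bN^n$. We show that then every $x_i$ with $a_i>0$ lies in $\bu$.
Such an $x_i$ divides a unit of $\bZ\bP[\bu^{\pm1}]$, so $x_i=\bu^e$ for
some $e\in\bZ^n$, by Lemma~\ref{lemm::scalar}. Let $\bu'$ be the mutation
of $\bu$ at $k$, with $u_ku'_k=P$. Then $x_i$ is the product of $P^{e_k}$
and a Laurent monomial in $\bu'$. The units of $\bZ\bP[\bu'^{\pm1}]$ are
the elements $\pm p\,\bu'^{\,h}$, and $P$ is not one of them. So
$e_k\geq0$ by Theorem~\ref{theo::laurent}.

Thus each $x_i$ with $a_i>0$ is a non-constant monomial in $\bu$, and it
can only involve those $u_j$ for which $b_j>0$. By symmetry, each of these
$u_j$ is a non-constant monomial in $\bx$. Comparing total degrees in
$\bx$ on both sides of $x_i=\bu^e$, we find $e_1+\cdots+e_n=1$. Hence
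$x_i$ lies in $\bu$.
\end{proof}

\section{Exchange graphs}

Let $\bT_n$ be the $n$-regular tree, with the edges at each vertex
labelled $1,\ldots,n$. Place the initial seed, with matrix $B$, at a
vertex $t_0$. Mutating along the edges, we obtain a seed
$(\bx_t,\by_t,B_t)$ at every vertex $t$. We write $x_{i,t}$, $y_{i,t}$ and
$b^t_{ij}$ for its entries. The matrix $B_t$ depends only on $B$ and $t$.

\begin{definition}[Definition~4.2 of \cite{FZ07}]
Two vertices $t$ and $t'$ are \emph{equivalent} if there is a permutation
$\sigma$ such that, for all $i$ and $j$,
\[
 x_{i,t'}=x_{\sigma(i),t},\qquad y_{i,t'}=y_{\sigma(i),t},\qquad
 b^{t'}_{ij}=b^t_{\sigma(i)\sigma(j)}.
\]
The \emph{exchange graph} of $\cA$ is the quotient of $\bT_n$ by this
equivalence relation.
\end{definition}

Put $\delta_{i,t}=\deg x_{i,t}$, the leading exponent being taken with
respect to $\bx_{t_0}$ and the lexicographic order.

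\begin{lemma}\label{lemm::recursion}
The vectors $\delta_{i,t}$ depend only on $B$, $i$ and $t$. Moreover,
$x_{i,t}=x_{j,s}$ if and only if $\delta_{i,t}=\delta_{j,s}$.
\end{lemma}

\begin{proof}
The $\delta_{i,t_0}$ are the standard basis vectors $\mathbf e_i$. If $s$
and $s'$ are joined by an edge labelled $k$, then
$\delta_{i,s'}=\delta_{i,s}$ for $i\neq k$, and
Lemma~\ref{lemm::leading}~(2) applied to \eqref{eq::exchange} gives
\begin{equation}\label{eq::recursion}
 \delta_{k,s'}=-\delta_{k,s}+\max\Big(\sum_i[b^s_{ik}]_+\delta_{i,s},\
 \sum_i[-b^s_{ik}]_+\delta_{i,s}\Big).
\end{equation}
The coefficients do not appear in this recursion. The second assertion is
a case of Corollary~\ref{coro::injective}.
\end{proof}

It remains to see that a seed is determined by its cluster. This is known,
see \cite{GSV08}, \cite{CKLP} and \cite{DuLi}, but leading exponents give
a short proof. Its first step is a discrete form of the argument with
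$2$-forms in \cite{GSV08}. It uses the matrix form of mutation from
\cite{BFZ05}, and treats $D$ in the manner of \cite{Nak21}.

\begin{proposition}\label{prop::seed}
If $x_{i,t'}=x_{\sigma(i),t}$ for all $i$, where $\sigma$ is a
permutation, then $t$ and $t'$ are equivalent.
\end{proposition}

\begin{proof}
Any seed can serve as the initial one, so we may assume that $t=t_0$. Let
$\Delta_s$ be the matrix with columns $\delta_{1,s},\ldots,\delta_{n,s}$.
Then $\Delta_t$ is the identity, and $\Delta_{t'}$ is the permutation
matrix $S$ with columns $\mathbf e_{\sigma(1)},\ldots,\mathbf e_{\sigma(n)}$.

We first compare the exchange matrices. Consider an edge labelled $k$ from
$s$ to $s'$, and choose a sign $\varepsilon$ such that
$\sum_i[\varepsilon b^s_{ik}]_+\delta_{i,s}$ is the maximum in
\eqref{eq::recursion}. Let $E$ and $F$ be the integer matrices which agree
with the identity except for the entries
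\[
 E_{kk}=F_{kk}=-1,\qquad E_{ik}=[\varepsilon b^s_{ik}]_+,\qquad
 F_{ki}=[-\varepsilon b^s_{ki}]_+\qquad(i\neq k).
\]
Then $E^2=1$ and $F=D^{-1}E^TD$. Formulas \eqref{eq::recursion} and
\eqref{eq::matrix} read $\Delta_{s'}=\Delta_sE$ and $B_{s'}=EB_sF$. Along
the path from $t$ to $t'$, we get $S=E_1\cdots E_r$, hence
$E_r\cdots E_1=S^{-1}=S^T$, and
\[
 B_{t'}=S^TB_tH,\qquad\text{where}\quad H=F_1\cdots F_r=D^{-1}SD.
\]
The matrix $H$ is integral and has determinant $\pm1$. Its non-zero
entries are positive and lie in the same positions as those of $S$. So
$H=S$, which means that $b^{t'}_{ij}=b^t_{\sigma(i)\sigma(j)}$.

We now compare $y_{k,t'}$ and $y_{\sigma(k),t}$. Mutate at $k$ from $t'$
and at $\sigma(k)$ from $t$. By the above and \eqref{eq::recursion}, the
two new variables have the same leading exponent, so they are equal. The
two exchange relations therefore have the same right-hand side, and they
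involve the same ordered pair of monomials. If column $k$ of $B_{t'}$ is
non-zero, these two monomials are distinct. The ratio $p^+/p^-$ of their
coefficients is then equal to both $y_{k,t'}$ and $y_{\sigma(k),t}$.

If column $k$ of $B_{t'}$ is zero, then column $k$ of every $B_s$ is zero.
A mutation at $j\neq k$ then changes neither $\delta_{k,s}$ nor $y_{k,s}$,
while a mutation at $k$ replaces them by $-\delta_{k,s}$ and
$y_{k,s}^{-1}$. So $(\delta_{k,t'},y_{k,t'})$ is either
$(\mathbf e_k,y_{k,t})$ or $(-\mathbf e_k,y_{k,t}^{-1})$. Since
$\delta_{k,t'}=\mathbf e_{\sigma(k)}$, we have $\sigma(k)=k$ and
$y_{k,t'}=y_{k,t}$.
\end{proof}

\begin{theorem}\label{theo::graph}
The exchange graph of $\cA$ is determined by $B$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop::seed} and Lemma~\ref{lemm::recursion}, two
vertices $t$ and $t'$ are equivalent if and only if
$\{\delta_{1,t},\ldots,\delta_{n,t}\}=\{\delta_{1,t'},\ldots,\delta_{n,t'}\}$.
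This condition depends only on $B$.
\end{proof}

\begin{definition}
A set of cluster variables is a simplex of the \emph{cluster complex} of
$\cA$ if it is contained in some cluster.
\end{definition}

\begin{theorem}\label{theo::complex}
The cluster complex of $\cA$ is determined by $B$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemm::recursion}, the map $\deg$ identifies it with the
complex formed by the subsets of the sets
$\{\delta_{1,t},\ldots,\delta_{n,t}\}$, $t\in\bT_n$, and these sets depend
only on $B$.
\end{proof}

\section{Laurent phenomenon algebras}

The proof of Lemma~\ref{lemm::leading} did not use the binomial form of
the exchange relations. We record what the argument gives without it.

\begin{theorem}\label{theo::general}
Let $R$ be an integral domain with field of fractions $K$, and let $\cF$
be a field of rational functions in $n$ variables over $K$. Suppose given
a collection of $n$-element sets generating $\cF$ over $K$, called
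clusters, with the following properties.
\begin{enumerate}
 \item Any two clusters are joined by a finite chain of clusters in which
 each step replaces one element $v$ by $P/v$, where $P$ is a non-zero
 Laurent polynomial over $R$ in the other elements.
 \item Each element of a cluster is a Laurent polynomial over $R$ in every
 cluster.
\end{enumerate}
Then any family of cluster monomials, no two of which differ by a factor
in $R^\times$, is linearly independent over $R$.
\end{theorem}

\begin{proof}
By (1), Lemma~\ref{lemm::leading} holds with the same proof. By (2), the
proof of Theorem~\ref{theo::occurs}, without its last sentence, shows that
a cluster monomial $\bu^b$ can occur in the expansion in $\bu$ of a
cluster monomial $m$ only if $\bu^b=cm$ with $c\in R^\times$. We conclude
as in Corollary~\ref{coro::independence}.
\end{proof}

The clusters of a Laurent phenomenon algebra satisfy (1) by the definition
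of mutation, and (2) is Theorem~5.1 of \cite{LP16}. This gives the
following statement, conjectured by Lam and Pylyavskyy. It was proved in
\cite{DTW} for the algebras associated with graphs, and in \cite{Cao26}
when the clusters are related by subtraction-free transformations.

\begin{corollary}
In any Laurent phenomenon algebra, the cluster monomials, taken up to
units of the coefficient ring, are linearly independent over that ring.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BFZ05}
A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III:
Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005),
1--52.

\bibitem{CK08}
P.~Caldero and B.~Keller, \emph{From triangulated categories to cluster
algebras}, Invent. Math. \textbf{172} (2008), 169--211.

\bibitem{Cao26}
P.~Cao, \emph{Linear independence of global monomials on positive spaces},
arXiv:2608.30907.

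\bibitem{CaoLi}
P.~Cao and F.~Li, \emph{The enough $g$-pairs property and denominator
vectors of cluster algebras}, arXiv:1803.05281.

\bibitem{Cer11}
G.~Cerulli Irelli, \emph{Positivity in skew-symmetric cluster algebras of
finite type}, preprint, 2011.

\bibitem{CKLP}
G.~Cerulli Irelli, B.~Keller, D.~Labardini-Fragoso and P.-G.~Plamondon,
\emph{Linear independence of cluster monomials for skew-symmetric cluster
algebras}, Compos. Math. \textbf{149} (2013), 1753--1764, arXiv:1203.1307.

\bibitem{CL12}
G.~Cerulli Irelli and D.~Labardini-Fragoso, \emph{Quivers with potentials
associated to triangulated surfaces, Part III: tagged triangulations and
cluster monomials}, Compos. Math. \textbf{148} (2012), 1833--1866.

\bibitem{CMMM}
M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller, \emph{Valuative
independence and cluster theta reciprocity}, arXiv:2505.09585.

\bibitem{DTW}
G.~Z.~Dantas e Moura, R.~C.~Telekicherla Kandalam and D.~Woodruff,
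\emph{Cluster monomials in graph Laurent phenomenon algebras}, Algebr.
Comb. \textbf{8} (2025), 997--1019.

\bibitem{DWZ10}
H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and
their representations II: applications to cluster algebras}, J. Amer.
Math. Soc. \textbf{23} (2010), 749--790.

\bibitem{DuLi}
Q.~Du and F.~Li, \emph{Some elementary properties of Laurent phenomenon
algebras}, arXiv:2201.02917.

\bibitem{Rank3}
\emph{Exchange polytopes of rank three Laurent phenomenon algebras},
preprint, arXiv:2612.37171.

\bibitem{FZ02}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations},
J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{FZ03}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras: notes for the CDM-03
conference}, Current Developments in Mathematics 2003, Int. Press, 1--34.

\bibitem{FZ07}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients},
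Compos. Math. \textbf{143} (2007), 112--164.

\bibitem{GSV08}
M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{On the properties of the
exchange graph of a cluster algebra}, Math. Res. Lett. \textbf{15} (2008),
321--330.

\bibitem{GHKK}
M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for
cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem{LP16}
T.~Lam and P.~Pylyavskyy, \emph{Laurent phenomenon algebras}, Camb. J.
Math. \textbf{4} (2016), 121--162.

\bibitem{Nak21}
T.~Nakanishi, \emph{Synchronicity phenomenon in cluster patterns},
J. Lond. Math. Soc. (2) \textbf{103} (2021), 1120--1152.

\end{thebibliography}

\end{document}
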